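# A short proof of Shokurov's conjecture on conic bundles with canonical singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Jiang and Luo proved that the base of a conic bundle with canonical singularities is ½-lc when it is ℚ-Gorenstein. We give a short proof of this and of their more general theorem on lc-trivial fibrations, by a direct computation on the generic fibre. The constant ½ appears as the largest possible distance from a number to the nearest integer. The proof uses no minimal model program, no reduction to surfaces, no inversion of adjunction and no semi-ampleness theorem for the moduli part. It also gives B. Chen's optimal bound for ε-lc singularities.

## 1. Introduction

We work over $\mathbb C$. A *contraction* is a projective morphism $\pi:X\to Z$ of normal varieties with $\pi_*\mathcal O_X=\mathcal O_Z$. Log discrepancies are written $a(E,X,B)$.

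**Theorem A** (Shokurov's conjecture; [HJL, Theorem 1.4]). *Let $\pi:X\to Z$ be a contraction of relative dimension one. Suppose that $X$ is canonical, $-K_X$ is $\pi$-ample and $K_Z$ is $\mathbb Q$-Cartier. Then $Z$ is $\frac12$-lc.*

The general theorem concerns the following situation.

> **(∗)** $\pi:X\to Z$ is a contraction whose generic fibre $C$ is a curve of genus $0$ over $K=\mathbb C(Z)$. The $\mathbb R$-divisor $B$ on $X$ has horizontal coefficients in $[0,1]$ and arbitrary vertical coefficients. Moreover $K_X+B\sim_{\mathbb R}\pi^*D$ for an $\mathbb R$-Cartier divisor $D$ on $Z$.

These are exactly the lc-trivial fibrations with rational generic fibre considered in [HJL]. Indeed, log canonicity over the generic point says that the horizontal coefficients are at most $1$. The rank-one condition in the definition says that they are nonnegative, because a nonzero effective divisor on $C$ has $h^0\ge2$.

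For a prime divisor $P$ over $Z$, put
$$\tau(P)=\inf\Big\{\frac{a(E,X,B)}{m}\ :\ E\text{ a prime divisor over }X,\ \ \operatorname{ord}_E|_K=m\operatorname{ord}_P,\ m\ge1\Big\}.$$
If $P$ lies on $Z$, this is the log canonical threshold of $\pi^*P$ over the generic point of $P$. The *discriminant* is $B_Z=\sum_{P\subset Z}(1-\tau(P))P$. A divisor $M_Z$ *represents the moduli part* if $K_Z+B_Z+M_Z\sim_{\mathbb R}D$. For a point $z\in Z$, the number $\operatorname{mld}(X/Z\ni z,B)$ is the infimum of $a(E,X,B)$ over the prime divisors $E$ over $X$ with image $\bar z$ in $Z$.

**Theorem B** ([HJL, Theorems 1.10 and 1.7]). *In situation (∗), let $z\in Z$ have codimension at least $1$, and suppose $\epsilon:=\operatorname{mld}(X/Z\ni z,B)\ge1$.*

1. *If $z$ has codimension one, then $\operatorname{lct}(X/Z\ni z,B;\pi^*\bar z)\ge\epsilon-\frac12$. If also $B\ge0$, every component of the fibre over $z$ has multiplicity at most $2$.*
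2. *There is $M_Z\ge0$ representing the moduli part with $\operatorname{mld}(Z\ni z,B_Z+M_Z)\ge\epsilon-\frac12$.*

### Previous work

Mori and Prokhorov [MP] proved that the base of a terminal threefold conic bundle with one-dimensional fibres is Du Val. Birkar proved non-explicit bounds for the singularities of the base of an ε-lc Fano type fibration, first in relative dimension one [B1] and then in general [B2].

Theorems A and B are due to Han, Jiang and Luo, who also showed that the constants are sharp. Their proof has four stages:

- a reduction to rational coefficients, followed by the Prokhorov–Shokurov theorem [PS, Theorem 8.1] that the moduli part is b-semi-ample;
- an induction by hyperplane sections down to $\dim X=2$;
- two runs of the surface minimal model program, to reach a $\mathbb P^1$-bundle;
- an inequality on surface germs, proved by a convexity argument together with either Puiseux exponents or Newton polygons.

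B. Chen [Ch] later found the optimal bound for $0<\epsilon\le1$. He keeps the reduction to a surface germ. There he uses Kawakita's theorem on weighted blow-ups and a case analysis of Newton polygons.

### What is new

The new contribution is the proof. It replaces the four stages above by one explicit formula for $\tau(P)$, Proposition 2, which holds in every dimension and for real coefficients. The formula produces $M_Z$ directly. It also gives the following statement, which has no hypothesis on the singularities of $(X,B)$ beyond (∗).

**Theorem C.** *In situation (∗), for every prime divisor $P$ over $Z$ there is a prime divisor $E$ over $X$ with*
$$\operatorname{ord}_E|_K=\operatorname{ord}_P\qquad\text{and}\qquad a(E,X,B)\le\tau(P)+\tfrac12 .$$

Here is the idea. On the geometric generic fibre, $B$ is a set of points on a line with total weight $2$, and $P$ defines an ultrametric on this line. The smallest disc of weight greater than $1$ computes $\tau(P)$. This disc is unique, so it has a centre defined over an extension unramified at $P$. Along the concentric discs, the log discrepancy is a $1$-Lipschitz function of the logarithmic radius. Rounding that radius to an integer gives $E$.

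The external inputs are Gauss's lemma, the Galois theory of discrete valuations [S, Ch. I, §7], and Zariski's criterion recalled in §2. In §4 we also use resolution of singularities, Bertini's theorem and the discrepancies of simple normal crossing (snc) pairs.

Several of the tools are familiar from elsewhere. The function $A_w$ below is the weight function of [MN]. Clusters of roots were used to study integrability thresholds in [PSS]. Galois-stable clusters and their centres are standard in arithmetic; see [DDMM]. The products $[\Gamma]$ are the classical invariants of points on a line; see [HMSV]. A Lipschitz estimate followed by rational approximation also occurs in the last case of Chen's Newton polygon analysis. The choice of general divisors in §4 follows [HJL].

## 2. Logarithmic forms

Let $F/\mathbb C$ be a function field of transcendence degree $d$. A valuation $w$ of $F$ is *divisorial* if $w=t\operatorname{ord}_E$, with $t\in\mathbb Q_{>0}$ and $E$ a prime divisor on a normal model. Zariski's criterion [KM, Lemma 2.45] says that a nontrivial discrete $\mathbb Q$-valued valuation of $F/\mathbb C$ is divisorial if and only if its residue field has transcendence degree $d-1$. In particular, being divisorial is preserved by extension and restriction in finite field extensions.

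For a nonzero rational $d$-form $\omega$, put
$$A_w(\omega)=t\,(1+\operatorname{ord}_E\omega).$$
Then $A_w(f\omega)=w(f)+A_w(\omega)$ for $f\in F^*$.

**Lemma 1.** *Let $v$ be a divisorial valuation of $F$, and let $\eta$ be a nonzero rational $d$-form.*

(a) *If $u$ extends $v$ to a finite extension of $F$, then $A_u(\eta)=A_v(\eta)$.*

(b) *If $w$ is a divisorial extension of $v$ to $F(x)$ and $g\in F(x)\setminus F$, then*
$$A_w(d\log g\wedge\eta)\ge A_v(\eta).$$
*Equality holds if $w(g)=0$ and the residue of $g$ is transcendental over the residue field of $v$.*

*Proof.* A top-degree form $d\log f_1\wedge d\log f_2\wedge\cdots$ has at most a simple pole along any prime divisor $E$. Suppose that $\operatorname{ord}_Ef_1\ne0$ and that the other $f_i$ are units with algebraically independent residues. Then the pole is present, since the residue of the form is $(\operatorname{ord}_Ef_1)\,d\log\bar f_2\wedge\cdots\ne0$. So $A\ge0$ on all such forms, with equality in this special case.

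Choose $f_1,\dots,f_d\in F$ of this special kind for $v$, and write $\eta=f\,d\log f_1\wedge\dots\wedge d\log f_d$. Then $A_v(\eta)=v(f)$. For (a), apply the first paragraph to $f_1,\dots,f_d$ and $u$. For (b), apply it to $f_1,\dots,f_d,g$ and $w$. ∎

## 3. The computation on the generic fibre

Assume (∗), and fix a nonzero rational top form $\eta$ on $Z$.

### 3.1. Log discrepancies in a coordinate

Choose a finite Galois extension $L/K$, with group $G$, and a coordinate $x$ identifying $C_L$ with $\mathbb P^1_L$, such that $B$ restricts to
$$\sum_{i=1}^n b_i[\alpha_i],\qquad \alpha_i\in L\text{ distinct}.$$
By (∗), we have $0<b_i\le1$ and $\sum b_i=2$.

Let $P$ be a prime divisor over $Z$, let $v=\operatorname{ord}_P$, and let $u$ be any extension of $v$ to $L$. Throughout, $w$ denotes a divisorial extension of $u$ to $L(x)$. Its restriction to $\mathbb C(X)$ has the form $\frac1m\operatorname{ord}_E$, and we put $a(w)=\frac1m a(E,X,B)$. The group $G=\operatorname{Gal}(L(x)/\mathbb C(X))$ permutes the extensions of $v$ to $L$ transitively. Hence every $E$ in the definition of $\tau(P)$ comes from some $w$, and
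$$\tau(P)=\inf_w a(w).$$

Write $K_X=\operatorname{div}\omega$ and $K_X+B=\pi^*D+\operatorname{div}\varphi$, with $\varphi\in\mathbb C(X)^*\otimes\mathbb R$. The definition of log discrepancy and Lemma 1(a) give
$$a(w)=A_w(\omega)-w(\varphi)-v(D),$$
where $v(D)$ is the coefficient of $P$ in the pullback of $D$.

Now write $\omega=\psi\,dx\wedge\eta$. On $\mathbb A^1_L$, the divisor of $\varphi/\psi$ is $\sum b_i[\alpha_i]$. So $\varphi/\psi=h\prod(x-\alpha_i)^{b_i}$ for some $h\in L^*\otimes\mathbb R$, independent of $P$ and $u$. Therefore
$$a(w)=A_w(dx\wedge\eta)-\sum_i b_i\,w(x-\alpha_i)-u(h)-v(D).\tag{1}$$

### 3.2. The smallest heavy disc

Call $I\subset\{1,\dots,n\}$ *light* if $\sum_{i\in I}b_i\le1$, and *heavy* otherwise. Singletons are light and the whole set is heavy, so
$$r=\max_{I\text{ heavy}}\ \min_{i,j\in I}u(\alpha_i-\alpha_j)$$
is a finite rational number. The equivalence relation $u(\alpha_i-\alpha_j)\ge r$ has a heavy class $J$. It has only one, since the total weight is $2$. Put
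$$c=\frac1{|J|}\sum_{j\in J}\alpha_j .$$
Since $u$ is trivial on $\mathbb Q$, for $j\in J$ and $i\notin J$ we have
$$u(\alpha_j-c)\ge r,\qquad u(\alpha_i-c)=u(\alpha_i-\alpha_j)<r.\tag{2}$$

Partition $\{1,\dots,n\}$ into *blocks*: the complement of $J$, and the classes in $J$ of the relation $u(\alpha_i-\alpha_j)>r$. Every block is light. For the complement this holds because $J$ is heavy, and for the other blocks it holds by the maximality of $r$.

For $s\in\mathbb Q$, let $w_s$ be the Gauss valuation of $L(x)$ defined by
$$w_s\Big(\sum_j\beta_j(x-c)^j\Big)=\min_j\,\big(u(\beta_j)+js\big).$$
Choose an integer $m\ge1$ and $\beta\in L^*$ with $u(\beta)=ms$. The defining formula shows that $g=(x-c)^m/\beta$ is a unit whose residue is transcendental over the residue field of $u$. Hence $w_s$ is divisorial. Since $d\log g\wedge\eta=m\,dx\wedge\eta/(x-c)$, Lemma 1 and the definition of $w_s$ give
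$$A_{w_s}(dx\wedge\eta)=A_v(\eta)+s,\qquad w_s(x-\alpha_i)=\min\{s,u(\alpha_i-c)\}.\tag{3}$$
By (1), the number $a(w_s)$ equals $s-\sum b_i\min\{s,u(\alpha_i-c)\}$ plus a constant. All slopes of this function lie in $[-1,1]$, because $b_i>0$ and $\sum b_i=2$. Thus
$$a(w_s)\le a(w_r)+|s-r|.\tag{4}$$

### 3.3. This disc computes the threshold

We will write the boundary on the line as an average of pairs of distinct points. First we clear denominators.

The vectors $y\in\mathbb R^n_{\ge0}$ with $\sum y_i=2$ and $\sum_{i\in I}y_i\le1$ for all light $I$ form a rational polytope containing $(b_i)$. So $(b_i)$ is a convex combination of rational points of this polytope. With a common denominator $N\ge2$, we get
$$b_i=\sum_k\lambda_km_{ki},\qquad\lambda_k>0,\qquad N\sum_k\lambda_k=1,$$
where the $m_{ki}$ are nonnegative integers with $\sum_im_{ki}=2N$ and $\sum_{i\in I}m_{ki}\le N$ for all light $I$. If the $b_i$ are rational, as in Theorem A, one value of $k$ suffices.

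Let $\mathcal G_k$ be the finite set of loopless multigraphs on $\{1,\dots,n\}$ in which vertex $i$ has degree $m_{ki}$. Each has $N$ edges. For $\Gamma\in\mathcal G_k$, put
$$[\Gamma]=\prod_{\text{edges }ij,\ i<j}(\alpha_i-\alpha_j)\in L^*.$$
None of these data depends on $P$ or $u$.

**Proposition 2.** *We have*
$$\tau(P)=a(w_r)=A_v(\eta)-v(D)-u(h)-\sum_k\lambda_k\min_{\Gamma\in\mathcal G_k}u([\Gamma]).$$

*Proof.* For $i\ne j$,
$$d\log\frac{x-\alpha_i}{x-\alpha_j}\wedge\eta=\frac{\alpha_i-\alpha_j}{(x-\alpha_i)(x-\alpha_j)}\,dx\wedge\eta .$$
So Lemma 1 gives, for every $w$,
$$e_{ij}(w):=A_w(dx\wedge\eta)-A_v(\eta)+u(\alpha_i-\alpha_j)-w(x-\alpha_i)-w(x-\alpha_j)\ge0 .$$
If $i$ and $j$ lie in different blocks, then $e_{ij}(w_r)=0$. Indeed, by (2) and (3):

- if $i,j\in J$, it equals $r+r-r-r$;
- if $i\notin J$ and $j\in J$, it equals $r+u(\alpha_i-c)-u(\alpha_i-c)-r$.

Each $\mathcal G_k$ contains a graph $\Gamma_k^0$ all of whose edges join different blocks. To construct it, list the indices block by block, repeating $i$ exactly $m_{ki}$ times. For $1\le l\le N$, join the $l$-th entry to the $(l+N)$-th. A block is light, so it occupies at most $N$ consecutive entries and contains no edge.

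For any $w$ and any graphs $\Gamma_k\in\mathcal G_k$, summing the definition of $e_{ij}$ over the edges and using (1) gives
$$a(w)=A_v(\eta)-v(D)-u(h)-\sum_k\lambda_ku([\Gamma_k])+\sum_k\lambda_k\sum_{ij\in\Gamma_k}e_{ij}(w).$$
The last sum is nonnegative, and it vanishes for $w=w_r$ and $\Gamma_k=\Gamma_k^0$. Fixing the graphs $\Gamma^0_k$ and varying $w$ shows that $w_r$ minimises $a(w)$. Fixing $w_r$ and varying the graphs shows that the $\Gamma_k^0$ minimise $\sum_k\lambda_ku([\Gamma_k])$. ∎

### 3.4. Proof of Theorem C

Given $P$, we adapt the choice of $L$ and $x$ to $v=\operatorname{ord}_P$.

The curve $C$ is a conic $\gamma_0X_0^2+\gamma_1X_1^2+\gamma_2X_2^2=0$ with $\gamma_i\in K^*$. Two of the integers $v(\gamma_i)$ have the same parity. After permuting and rescaling the variables, we may assume $v(\gamma_0)=v(\gamma_1)$. Then $K_1=K(\sqrt{-\gamma_0/\gamma_1})$ is unramified over $v$, and $C$ has a $K_1$-point. So we can choose the coordinate $x$ over $K_1$, with its pole outside $\operatorname{Supp}B$. Then choose $L\supset K_1$ and $u$ as in §3.1.

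Let $K'$ be the decomposition field of $u$ in $L/K_1$, that is, the fixed field of the stabiliser of $u$. It has the same value group as $K_1$, so $u(K'^*)=\mathbb Z$. The group $\operatorname{Gal}(L/K')$ preserves $u$, and it permutes the $\alpha_i$ preserving their weights. It therefore preserves the unique heavy class $J$. Hence $c\in K'$.

Take an integer $s$ with $|s-r|\le\frac12$. Then $w_s$ is integer-valued on $K'(x-c)=K'(x)$, which contains $\mathbb C(X)$. Its restriction $\frac1m\operatorname{ord}_E$ to $\mathbb C(X)$ therefore has $m=1$, so $\operatorname{ord}_E|_K=\operatorname{ord}_P$. By (4) and Proposition 2,
$$a(E,X,B)=a(w_s)\le a(w_r)+\tfrac12=\tau(P)+\tfrac12 .\qquad∎$$

## 4. The base

**Proposition 3.** *In situation (∗), let $z\in Z$ have codimension at least $1$, and let $\delta\ge0$. Suppose that $\tau(P)\ge\delta$ for every prime divisor $P$ over $Z$ with centre $\bar z$. Then some $M_Z\ge0$ representing the moduli part satisfies $\operatorname{mld}(Z\ni z,B_Z+M_Z)\ge\delta$.*

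*Proof.* **Step 1: the formula over $K$.** Fix one choice of $L$ and $x$ for all $P$. Let $Q_k\in L[T]$ be a polynomial whose coefficients are the elements $[\Gamma]$ for $\Gamma\in\mathcal G_k$. Let $V_k\subset K$ be the $\mathbb C$-span of the coefficients of $\prod_{\sigma\in G}\sigma Q_k\in K[T]$. By Gauss's lemma,
$$\sum_{\sigma\in G}\ \min_{\Gamma\in\mathcal G_k}u(\sigma[\Gamma])=\min_{f\in V_k}v(f).$$
Averaging Proposition 2 over the extensions $u\circ\sigma$ of $v=\operatorname{ord}_P$ now gives
$$\tau(P)=A_v(\eta)-v(D')-\sum_k\rho_k\min_{f\in V_k}v(f).\tag{5}$$
Here $D'=D+\frac1{|G|}\operatorname{div}\operatorname{Norm}_{L/K}(h)\sim_{\mathbb R}D$ and $\rho_k=\lambda_k/|G|\in(0,\frac12]$.

**Step 2: the choice of $M_Z$.** Take a resolution $\nu:Y\to Z$ on which each fractional ideal $V_k\mathcal O_Y$ is invertible, say $V_k\mathcal O_Y=\mathcal O_Y(-F_k)$. We may arrange that $K_Y=\operatorname{div}_Y\eta$, $\nu^*D'$, the $F_k$ and $\nu^{-1}(\bar z)$ are divisors supported on one reduced snc divisor $\Sigma$. Put
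$$B_Y=\nu^*D'+\sum_k\rho_kF_k-K_Y.$$
Then (5) says that
$$\tau(P)=a(P,Y,B_Y)\quad\text{for every prime divisor }P\text{ over }Z.\tag{6}$$
In particular, $\nu_*B_Y=B_Z$.

For general $f_k\in V_k$, the divisor $H_k=\operatorname{div}_Yf_k-F_k$ is a general member of a base-point-free linear system. By Bertini's theorem, $R=\Sigma+\sum H_k$ is reduced and snc. Put
$$\Delta=B_Y+\sum_k\rho_kH_k,\qquad M_Z=\nu_*\sum_k\rho_kH_k\ge0 .$$
Then $K_Y+\Delta=\nu^*(D'+\sum\rho_k\operatorname{div}f_k)$. Pushing forward shows that $M_Z$ represents the moduli part and that
$$K_Y+\Delta=\nu^*(K_Z+B_Z+M_Z).$$

**Step 3: the estimate.** Let $P$ have centre $\bar z$ on $Z$, and let $y$ be the generic point of its centre on $Y$. Choose a component $S$ of $\nu^{-1}(\bar z)$ through $y$. Then $\nu(S)=\bar z$, so $\tau(S)\ge\delta$.

Let $S'$ be any other component of $\Sigma$ through $y$. The $(1,m)$-weighted blow-up of the component of $S\cap S'$ through $y$ gives a divisor with centre $\bar z$. By (6) and the hypothesis, $\tau(S)+m\tau(S')\ge\delta$ for all $m\ge1$. Hence $\tau(S')\ge0$.

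It follows that $\Delta\le R-\delta S$ near $y$. Since $(Y,R)$ is lc,
$$a(P,Z,B_Z+M_Z)=a(P,Y,\Delta)\ge a(P,Y,R)+\delta\operatorname{ord}_P(S)\ge\delta.\qquad∎$$

**Proof of Theorem B.** Let $P$ have centre $\bar z$. The divisor $E$ given by Theorem C has image $\bar z$, so
$$\epsilon\le a(E,X,B)\le\tau(P)+\tfrac12.$$
This gives the inequality in part 1. With Proposition 3, it also gives part 2.

Suppose that $B\ge0$ and that $P$ lies on $Z$. If a component $E'$ of the fibre over the generic point of $P$ has multiplicity $m$, then
$$\tau(P)\le a(E',X,B)/m\le1/m.\tag{7}$$
For $P=\bar z$ we have $\tau(P)\ge\frac12$, so $m\le2$. ∎

*Remark.* If $\operatorname{mld}(X/Z\ni z,B)\ge1$ for all $z$ of codimension at least $1$, then every coefficient of the snc divisor $\Delta$ is at most $\frac12$. So a single $M_Z$ makes $(Z,B_Z+M_Z)$ ½-lc everywhere. This gives [HJL, Corollary 1.8].

**Proof of Theorem A.** We may assume that $Z$ is affine and of positive dimension. The generic fibre has genus $0$ because $-K_X$ is $\pi$-ample. Choose $q\ge1$ with $-qK_X$ very ample, and fix a resolution $X'\to X$. Let $H\sim-qK_X$ be a general hyperplane section, and put $B=H/q$. By Bertini's theorem, the pullback $H'$ of $H$ to $X'$ is smooth and irreducible. It meets the general fibre, so it is horizontal. Thus (∗) holds with $D=0$.

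Since $X$ is canonical, the crepant pullback of $B$ to $X'$ is at most $H'$. Hence
$$a(E,X,B)\ge a(E,X',H')\ge1\quad\text{for every }E\ne H'.$$
So Theorem B applies at every point $z$ of codimension at least $1$. By (7), we have $B_Z\ge0$. The divisor $B_Z+M_Z$ is therefore effective, and it is $\mathbb R$-Cartier because $K_Z$ is $\mathbb Q$-Cartier. Thus
$$\operatorname{mld}(Z\ni z,0)\ge\operatorname{mld}(Z\ni z,B_Z+M_Z)\ge\tfrac12.\qquad∎$$

## 5. Two complements

Nothing in this section is needed for Theorems A, B and C.

### 5.1. Chen's optimal bound

Rounding $r$ to fractions instead of integers gives the main theorem of [Ch].

**Theorem D** (B. Chen). *In situation (∗), let $z$ have codimension at least $1$. Suppose $\operatorname{mld}(X/Z\ni z,B)\ge\epsilon$, where $\frac1{\ell+1}\le\epsilon\le\frac1\ell$ for an integer $\ell\ge1$. Then some $M_Z\ge0$ representing the moduli part satisfies*
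$$\operatorname{mld}(Z\ni z,B_Z+M_Z)\ge\frac{(2\ell+1)\epsilon-1}{2\ell(\ell+1)}.$$

*Proof.* Let $P$ have centre $\bar z$, and make the choices of §3.4. For integers $p$ and $q\ge1$, the restriction of $qw_{p/q}$ to $\mathbb C(X)$ is integer-valued. It is thus a positive integer multiple of some $\operatorname{ord}_E$, where $E$ has image $\bar z$. By (4) and Proposition 2,
$$\epsilon\le q\,a(w_{p/q})\le q\,\tau(P)+|qr-p|.$$

Take an interval containing $r$ between consecutive Farey fractions of order $\ell$, and cut it at its mediant. This places $r$ between fractions $p/q$ and $p'/q'$ with $|pq'-p'q|=1$ and $q\le\ell<q'$. Then $q'|qr-p|+q|q'r-p'|=1$. Combining the inequalities for the two fractions gives $(q+q')\epsilon\le2qq'\tau(P)+1$. Therefore
$$2\tau(P)\ge\epsilon^2+\Big(\frac1q-\epsilon\Big)\Big(\epsilon-\frac1{q'}\Big)\ge\epsilon^2+\Big(\frac1\ell-\epsilon\Big)\Big(\epsilon-\frac1{\ell+1}\Big)=\frac{(2\ell+1)\epsilon-1}{\ell(\ell+1)}.$$
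Now apply Proposition 3. ∎

### 5.2. The surface inequality

Our proof bypasses the local inequality [HJL, Theorem 1.11]. Since that inequality has independent interest, we give a short proof of it too. We add weights to the induction in Cheltsov's [Che, Theorem 13], which is the case $\theta_1=\theta_2=\frac12$ below. Related estimates appear in [CRZ, §3].

**Lemma 4.** *Let $C_1,C_2$ be smooth curves meeting transversally at a point $p$ of a smooth surface $S$. Let $\Omega\ge0$ be an $\mathbb R$-divisor containing neither curve, with $m=\operatorname{mult}_p\Omega\le1$, and put $I_i=(\Omega\cdot C_i)_p$. Suppose*
$$\theta_1,\theta_2\ge0,\qquad\theta_1+\theta_2=1,\qquad a_1\ge\theta_2I_2,\qquad a_2\ge\theta_1I_1 .$$
*Then the sub-pair $(S,\Omega+(1-a_1)C_1+(1-a_2)C_2)$ is lc at $p$.*

*Proof.* Every curve through $p$ has coefficient at most $1$. Blow up $p$, and denote strict transforms by primes. The exceptional curve $E$ has log discrepancy
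$$a_E=a_1+a_2-m\ge\theta_1(I_1-m)+\theta_2(I_2-m),$$
and both terms on the right are nonnegative.

We check that the crepant pullback satisfies the hypotheses at every point of $E$. The multiplicities of $\Omega'$ there are at most $\Omega'\cdot E=m\le1$.

- At $C_1'\cap E$, use the curves $C_1',E$ and the same weights. The required inequalities follow from $a_1\ge\theta_2m$ and $a_E\ge\theta_1(I_1-m)$. The point $C_2'\cap E$ is symmetric.
- At any other point, use $E$ and a general transversal curve, with log discrepancies $(a_E,1)$ and weights $(1,0)$.

Every divisor over $p$ is reached by finitely many point blow-ups, so its log discrepancy is nonnegative. ∎

Now let $\Omega$ and $C_1$ be as in the lemma, with $I=(\Omega\cdot C_1)_p>0$. Take $C_2$ general, so that $I_2=m$. Put $\theta_1=\min\{1,1/I\}$, $a_1=(1-\theta_1)m$ and $a_2=1$. Lemma 4 gives
$$\operatorname{lct}(S\ni p,\Omega;C_1)\ge1-a_1=\min\Big\{1,\ 1+\frac mI-m\Big\},$$
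which is [HJL, Theorem 1.11].
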